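\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Large data and vacuum in a model of superfluidity]{Large-data well-posedness and vacuum formation for the Pitaevskii model of superfluidity}
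\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Pitaevskii's model of superfluidity on $\T^2$, in which a nonlinear Schr\"odinger equation exchanges mass and momentum with the inhomogeneous incompressible Navier-Stokes equations. Global solutions were known for small data in the presence of a drag force, and their uniqueness was open. We prove that data of any size, with a positive density that is merely bounded, give rise to a unique solution, and that this solution is global unless the normal fluid approaches vacuum. It is global whenever the superfluid fraction is small in a scale-invariant norm, which allows the velocity or the wavefunction to be large. We also show that vacuum does form in finite time from some smooth data, so that unrestricted global existence is false. The results hold for every power nonlinearity, with or without drag.
\end{abstract}

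\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

At low temperatures, liquid Helium-4 behaves as a mixture of a superfluid and a viscous normal fluid, which fill the same region and can turn into one another. Pitaevskii \cite{Pit59} proposed a description of this mixture at small length scales. The superfluid has a wavefunction $\psi$ that solves a nonlinear Schr\"odinger equation (NLS). The normal fluid has a density $\rho$ and a velocity $u$ that solve the Navier-Stokes equations (NSE). A relaxation term moves mass and momentum between the two. We consider the version of the model with an incompressible normal fluid, on the two-dimensional torus.

When $\psi=0$, the system reduces to the inhomogeneous incompressible NSE, which is well understood in two dimensions. We refer to Lions \cite{Lio96} for weak solutions. For densities that are only bounded, global existence and uniqueness with large data were proved by Paicu, Zhang, and Zhang \cite{PZZ13}, by Danchin and Mucha \cite{DM19} in the presence of vacuum, and by Hao, Shao, Wei, and Zhang \cite{HSWZ24} for finite-energy data; see also \cite{DW22,Dan24,CSV24}. These works rely on the density being transported, so that it keeps its initial bounds. The two-fluid model analyzed by Antonelli and Marcati \cite{AM15} does not have an exchange of mass either. In Pitaevskii's model, on the other hand, the continuity equation has a source of indefinite sign that contains two derivatives of $\psi$. Neither an upper nor a lower bound on $\rho$ is available a priori.

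The analysis of this model began with Jayanti and Trivisa. They constructed local solutions in bounded three-dimensional domains \cite{JT22a}, and proved uniqueness under the condition that one of the solutions has a density in $L^2_tW^{1,3}_x$ and $\partial_tu\in L^2_tL^3_x$ \cite{JT22b}. Jang, Jayanti, and Kukavica \cite{JJK24a} added a linear drag to the NSE and considered the nonlinearity $\abs{\psi}^p\psi$ on $\T^2$. For $(\psi_0,u_0)$ small in $H^{5/2}\times H^1$, they obtained global solutions when $1\le p<4$, and almost global ones when $p\ge4$. In \cite{JJK24b}, they used maximal parabolic regularity to reach all $p\ge1$, for data small in $H^2\times H^1$, on $\T^3$ and on $\T^2$. To our knowledge, this is the strongest global result so far. It needs the drag and the smallness of both $\psi_0$ and $u_0$, and it does not give uniqueness. Relaxing the smallness is proposed as a problem in \cite{JJK24a}, and the question of whether the density can be kept positive is raised in \cite{JT22b}.

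In this article, we determine what can go wrong for large data on $\T^2$. For every $p>0$, with or without drag, there is a unique maximal solution, and its lifespan is finite only if the infimum of $\rho$ approaches zero. We prove that this does not occur if $\psi_0$ is small compared to $\sqrt{\inf\rho_0}$ in the Wiener algebra, and that it does occur for some data of comparable size.

\subsection{Notation}
We write $\T^2=\R^2/\Z^2$, and $\norm{\cdot}_r$ for the norm of $L^r(\T^2)$. The divergence-free fields in $H^s(\T^2)$ form the space $H^s_{\rm d}$. Mixed norms such as $L^1_tL^2_x$ refer to the time interval under discussion. The \emph{Wiener algebra} $A$ has the norm
\[
\norm{v}_A:=\sum_{\xi\in2\pi\Z^2}\abs{\hat v(\xi)},\qquad \hat v(\xi)=\int_{\T^2}v(x)e^{-i\xi\cdot x}\,dx .
\]
This norm is submultiplicative and dominates $\norm{v}_\infty$. It is invariant under translations and under multiplication by $e^{ik\cdot x}$ with $k\in2\pi\Z^2$, and $H^s\subset A$ for $s>1$. The constants $C$ and $c$, and those implicit in $\lesssim$, may depend on the parameters $\lambda,\mu,\nu,\alpha,p$ of the model. Any other dependence is stated. The letter $\kappa$ denotes a positive number that can be taken as small as we wish.

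\subsection{Organization of the paper}
Section~\ref{sec:model} contains the model, the theorems, and the strategy. The a priori estimates are in Section~\ref{sec:apriori}. In Section~\ref{sec:existence}, we construct solutions and prove that they are unique. The examples in which the density is depleted are given in Section~\ref{sec:vacuum}.

\section{Mathematical model and main results}\label{sec:model}

Fix $\lambda,\mu,\nu>0$, a drag coefficient $\alpha\ge0$, and an exponent $p>0$. The equations, in the form used in \cite{JJK24a} and with all gradient forces included in the pressure $q$, are
\begin{align}
\partial_t\psi+\lambda B\psi&=\tfrac i2\Delta\psi-i\mu\abs{\psi}^p\psi, \tag{NLS}\label{NLS}\\
B&=\tfrac12(-i\nabla-u)^2+\mu\abs{\psi}^p, \tag{CPL}\label{CPL}\\
\partial_t\rho+\nabla\cdot(\rho u)&=2\lambda\Re(\bar\psi B\psi), \tag{CON}\label{CON}\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla q-\nu\Delta u+\alpha\rho u&=-2\lambda\Im(\nabla\bar\psi B\psi), \tag{NSE}\label{NSE}\\
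\nabla\cdot u&=0. \tag{DIV}\label{DIV}
\end{align}
We use the abbreviations $f(z):=\abs{z}^pz$ and $D:=\nabla-iu$, as well as
\begin{gather*}
\sigma:=2\lambda\Re(\bar\psi B\psi),\qquad F:=-2\lambda\Im(\overline{D\psi}\,B\psi),\\
\cN:=\lambda\big(iu\cdot\nabla\psi+\tfrac12\abs{u}^2\psi\big)+(\lambda+i)\mu f(\psi).
\end{gather*}
Then \eqref{NLS} and, in view of \eqref{CON}, also \eqref{NSE} can be rewritten as
\begin{gather}
\partial_t\psi=\tfrac12(\lambda+i)\Delta\psi-\cN, \tag{NLS$'$}\label{NLS'}\\
\rho(\partial_tu+u\cdot\nabla u+\alpha u)+\nabla q-\nu\Delta u=F. \tag{NSE$'$}\label{NSE'}
\end{gather}
The energy is
\[
E(t):=\frac12\norm{\sqrt\rho u}_2^2+\frac12\norm{\nabla\psi}_2^2+\frac{2\mu}{p+2}\norm{\psi}_{p+2}^{p+2},\qquad E_0:=E(0).
\]
We call the initial data \emph{admissible} if $\psi_0\in H^2$, $u_0\in H^1_{\rm d}$, and $0<m_i\le\rho_0\le M_i<\infty$ a.e.

\subsection{Weak solutions and the main theorems}

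\begin{mydef}[Weak solutions]\label{def:sol}
A weak solution on $[0,T]$ is a triplet $(\psi,u,\rho)$ with
\[
\psi\in L^\infty_tH^2_x\cap L^2_tH^3_x,\qquad u\in L^\infty_tH^1_{{\rm d},x}\cap L^2_tH^2_x,\qquad \partial_tu\in L^2_tL^2_x,
\]
and with $\rho$ bounded above and below by positive constants, which satisfies \eqref{NLS}--\eqref{DIV} and the initial conditions in the sense of distributions. A weak solution on $[0,T)$ is one on every $[0,T']$ with $T'<T$.
\end{mydef}

The two-dimensional solutions of \cite{JJK24a,JJK24b} belong to this class. Our first result has no size restriction.

\begin{thm}[Vacuum is the only obstruction]\label{thm:large}
Let $p>0$ and $\alpha\ge0$. For all admissible data, there are $T_*\in(0,\infty]$ and a weak solution on $[0,T_*)$ of which every weak solution with the same data is a restriction. It satisfies
\[
\psi\in C([0,T_*);H^2),\qquad u\in C([0,T_*);H^1_{\rm d})\cap L^1_{\rm loc}([0,T_*);W^{1,\infty}),\qquad \rho\in C([0,T_*);L^r)
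\]
for $1\le r<\infty$, and the energy equality
\begin{equation}\label{energy}
E(t)+\int_0^t\Big(\nu\norm{\nabla u}_2^2+\alpha\norm{\sqrt\rho u}_2^2+2\lambda\norm{B\psi}_2^2\Big)=E_0,\qquad 0\le t<T_*.
\end{equation}
Moreover,
\[
T_*<\infty\quad\Longrightarrow\quad\liminf_{t\uparrow T_*}\ \essinf_{\T^2}\rho(t,\cdot)=0.
\]
\end{thm}

The next theorem rules out vacuum when the superfluid fraction is small.

\begin{thm}[Global existence]\label{thm:global}
Let $p>0$, $\alpha\ge0$, $R\ge1$, and $\theta\in(0,1)$. There is $\varepsilon_0=\varepsilon_0(\lambda,\mu,\nu,\alpha,p,R,\theta)>0$ with the following property. If admissible data satisfy
\begin{equation}\label{R}
E_0+\norm{\psi_0}_A+M_i\norm{u_0}_2+\frac{M_i}{m_i}\le R
\end{equation}
and
\begin{equation}\label{small}
\norm{\psi_0}_A^2\le\varepsilon_0\,m_i,
\end{equation}
then $T_*=\infty$, we have $(1-\theta)m_i\le\rho\le M_i+\theta m_i$ for all time, and
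\[
\sup_{t\ge0}\big(\norm{\psi(t)}_{H^2}+\norm{u(t)}_{H^1}\big)+\int_0^\infty\norm{\sigma}_\infty\,dt<\infty .
\]
\end{thm}

The number $R$ is arbitrary. Thus the theorem covers any given $(u_0,\rho_0)$, if $\psi_0$ is small in $A$ and bounded in $H^1$. It also covers any given $\psi_0$, if $u_0=0$ and $\rho_0$ is a large constant. Since $H^2\subset A$, it applies in particular to data that are small in $H^2\times H^1$, as in \cite{JJK24a,JJK24b}. Our last theorem shows that \eqref{small} cannot be dropped, and that the Wiener norm in it cannot be replaced by the energy norm or the uniform norm.

\begin{thm}[Formation of vacuum]\label{thm:vacuum}
Let $p>0$, $\alpha\ge0$, and $u_0=0$.
\begin{enumerate}[\rm(i)]
\item Let $\rho_0\equiv m$, where $m>0$ is arbitrary. There is a trigonometric polynomial $\psi_0$ with $\norm{\psi_0}_A^2\le8(1+\lambda^{-2})^2m$ for which $T_*<\infty$. For small $m$, one can take $\psi_0$ to be $\sqrt m$ times a fixed trigonometric polynomial.
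\item Let $\rho_0\equiv1$. For all $\delta>0$ and $m_f\in(0,1)$, there is a smooth $\psi_0$ with $\norm{\psi_0}_{H^1}+\norm{\psi_0}_\infty\le\delta$ such that $\essinf\rho(t,\cdot)<m_f$ for some $t<\min\{T_*,\delta\}$.
\end{enumerate}
\end{thm}

\begin{rem}
If $p\ge1$ and $\psi_0\in H^{5/2}$, then $\cN\in L^2_tH^{3/2}_x$ on compact subintervals of $[0,T_*)$, because $u\in L^4_tH^{3/2}_x$ and $\psi\in L^4_tH^{5/2}_x$. By \eqref{NLS'}, we then have $\psi\in C_tH^{5/2}_x\cap L^2_tH^{7/2}_x$ on such intervals, as in \cite{JJK24a}.
\end{rem}

\subsection{Significance of the results}
Theorems~\ref{thm:large} and~\ref{thm:vacuum} answer the large-data question on $\T^2$. No singularity can form as long as the normal fluid stays away from vacuum, but the relaxation mechanism can exhaust the normal fluid at a point in finite time. In the absence of the drag and the power nonlinearity, the equations are invariant under $(\psi,u,\rho)\mapsto(\psi,\ell u,\rho)(\ell^2t,\ell x)$. The quantities in \eqref{R} and \eqref{small}, apart from the potential energy, are critical for this scaling. In particular, $\varepsilon_0$ does not depend on $\norm{\psi_0}_{H^2}$ or $\norm{u_0}_{H^1}$. By Theorem~\ref{thm:vacuum}(i), the power of $m_i$ in \eqref{small} is sharp as $m_i\to0$.

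Some questions remain. We do not know whether $\varepsilon_0$ can be chosen independently of $\norm{u_0}_2$, or whether the $H^2\times H^1$ norm always stays bounded up to a time of vacuum formation. In Theorem~\ref{thm:vacuum}(ii), we show that the density falls below any prescribed level, but not that it reaches zero.

\subsection{The strategy}\label{sec:strategy}
The variation of the density is controlled by $\int\norm{\psi}_\infty\norm{B\psi}_\infty\,dt$, and we estimate both factors in $A$. Split the velocity into its mean and its fluctuation, and set
\[
U(t):=\int_{\T^2}u\,dx,\qquad w:=u-U,\qquad I(s,t):=\int_s^t\norm{w}_A^2 .
\]
The mean flow damps the Fourier mode $\xi$ of $\psi$ at the rate $\frac\lambda2\abs{\xi-U}^2$. An $\ell^1$ estimate of the Fourier coefficients, in the spirit of Lei and Lin \cite{LL11}, uses this damping without requiring a spectral gap or any decay of $U$. This is why no drag is needed. The resulting bound (Lemma~\ref{lem:wiener}) is linear in $\norm{\psi_0}_A$ and exponential in $I$.

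It remains to control $I$, which the energy fails to do by a logarithm. For Theorem~\ref{thm:large}, we combine an inequality of Brezis-Gallou\"et type \cite{BG80} with the device, due to Foias, Guillop\'e, and Temam \cite{FGT81}, of dividing a higher-order energy inequality by a power of that energy. The logarithm then cancels the exponential, and leads to $I\le C+\frac12I$ near any finite time. For Theorem~\ref{thm:global}, we need a bound on $I$ in terms of critical norms only. As in \cite{Zha20,Dan24,HSWZ24}, we decompose $u$ into solutions of a linear problem and use time-weighted estimates. We convert these into a bound on $I$ by a Hardy-type inequality in time.

We shall use the following facts about $A$.

\begin{lem}\label{lem:tools}
\begin{enumerate}[\rm(a)]
\item If $v\in H^2$ has zero mean and $\ell\ge2$, then
\begin{equation}\label{log}
\norm{v}_A^2\lesssim\norm{\nabla v}_2^2\log\ell+\ell^{-1}\norm{v}_2\norm{\Delta v}_2 .
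\end{equation}
In particular, $\norm{v}_A^2\lesssim\norm{v}_2\norm{\Delta v}_2$.
\item For $p>0$ and $\varphi\in H^2$, we have $\norm{f(\varphi)}_A\lesssim\norm{\varphi}_{H^1}^{p+\frac14}\norm{\varphi}_{H^2}^{\frac34}$.
\item If $\partial_t\varphi=\frac12(\lambda+i)\Delta\varphi+G$ on $[0,T]$, then $\norm{\varphi}_{L^\infty_tA}\le\norm{\varphi(0)}_A+\norm{G}_{L^1_tA}$ and
\[
\frac\lambda2\norm{\Delta\varphi}_{L^1_tA}\le\sum_\xi\min\Big\{1,\frac{\lambda T\abs{\xi}^2}{2}\Big\}\abs{\hat\varphi(0,\xi)}+\norm{G}_{L^1_tA}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r^2=\norm{\Delta v}_2/\norm{v}_2$. By the Cauchy-Schwarz inequality, the frequencies $0<\abs{\xi}\le r\ell^{-1/2}$ contribute at most $Cr\ell^{-1/2}\norm{v}_2$ to $\norm{v}_A$. Those with $\abs{\xi}\ge r\ell^{1/2}$ contribute at most $Cr^{-1}\ell^{-1/2}\norm{\Delta v}_2$, and the others at most $C(\log\ell)^{1/2}\norm{\nabla v}_2$. For the last claim, take $\ell=2$.

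(b) Let $s=\min\{p,1\}$. As a map of $\R^2$, the function $f$ is $C^1$, with $\abs{f'(z)}\lesssim\abs{z}^p$ and $\abs{f'(z)-f'(z')}\lesssim(\abs{z}+\abs{z'})^{p-s}\abs{z-z'}^s$. Write $\delta_yv=v(\cdot+y)-v$ for $\abs{y}\le1$. Since $H^1\subset L^r$ for all $r<\infty$, H\"older's inequality gives
\[
\norm{\delta_y\nabla f(\varphi)}_2\lesssim\norm{\varphi}_{H^1}^p\norm{\delta_y\nabla\varphi}_4+\norm{\varphi}_{H^1}^{p-s}\norm{\delta_y\varphi}_8^s\norm{\nabla\varphi}_4\lesssim\abs{y}^{\frac s4}\norm{\varphi}_{H^1}^p\norm{\varphi}_{H^{7/4}},
\]
where we also used $H^{1/2}\subset L^4$ and $H^{3/4}\subset L^8$. Hence $\norm{f(\varphi)}_{H^{1+s/8}}\lesssim\norm{\varphi}_{H^1}^p\norm{\varphi}_{H^{7/4}}$, and we conclude by interpolation.

(c) Apply Duhamel's formula to each Fourier coefficient, and sum.
\end{proof}

Let us record some consequences for a weak solution on $[0,T]$. With a constant depending only on $\lambda$, we have
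\begin{equation}\label{remainder}
\norm{\cN}_A+\norm{B\psi+\tfrac12\Delta\psi}_A\lesssim\mathfrak r:=\norm{u}_A\norm{\nabla\psi}_A+\norm{u}_A^2\norm{\psi}_A+\mu\norm{f(\psi)}_A .
\end{equation}
By (a) and (b), $\mathfrak r\in L^2(0,T)$. By (c), $\Delta\psi$, $B\psi$, and $\sigma$ then belong to $L^1_tA$. Also $\cN\in L^2_tH^1_x$, so $\partial_t\psi\in L^2_tH^1_x$, and the Lions-Magenes lemma gives $(\psi,u)\in C_t(H^2\times H^1)$. We next use the theory of DiPerna and Lions \cite{DL89}. For a divergence-free $u\in L^1_tH^1_x$ and a source $\sigma\in L^1_tL^\infty_x$, a bounded solution of $\partial_t\rho+\nabla\cdot(\rho u)=\sigma$ is renormalized, is determined by its initial value, and lies in $C_tL^r_x$ for $r<\infty$. For $s\le t$, it obeys
\begin{equation}\label{density}
\essinf\rho(s)-\int_s^t\norm{\sigma}_\infty\le\rho(t)\le\norm{\rho(s)}_\infty+\int_s^t\norm{\sigma}_\infty .
\end{equation}
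Finally, if $v$ has the regularity of $u$, then $\abs{v}^2$ is an admissible test function in \eqref{CON} by approximation, and
\begin{equation}\label{chain}
\frac12\frac{d}{dt}\int\rho\abs{v}^2=\int\rho(\partial_tv+u\cdot\nabla v)\cdot v+\frac12\int\sigma\abs{v}^2 .
\end{equation}
Testing \eqref{CON} in the same way with the components of $u$ times a smooth function shows that \eqref{NSE} and \eqref{NSE'} are equivalent in our class.

\section{A priori estimates}\label{sec:apriori}

In this section, $(\psi,u,\rho)$ is a weak solution. Its regularity justifies all the calculations.

\subsection{Mass and energy estimates}
The identities in this subsection are those of \cite{JJK24a}. Testing \eqref{NLS} with $\psi$ gives
\[
\frac{d}{dt}\norm{\psi}_2^2+\lambda\norm{D\psi}_2^2+2\lambda\mu\norm{\psi}_{p+2}^{p+2}=0 .
\]
Thus $\norm{\psi}_2$ is non-increasing, and $\frac d{dt}\norm{\psi}_2\le-\lambda\mu\norm{\psi}_2^{p+1}$. For $s\le t$, it follows that
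\begin{equation}\label{mass}
\lambda\int_s^t\norm{D\psi}_2^2\le\norm{\psi(s)}_2^2,\qquad\lambda\mu\int_s^t\norm{\psi}_2^{p+1}\le\norm{\psi(s)}_2 .
\end{equation}
Let $H\psi=-\frac12\Delta\psi+\mu f(\psi)=B\psi-iu\cdot\nabla\psi-\frac12\abs{u}^2\psi$, so that $\partial_t\psi=-iH\psi-\lambda B\psi$. The superfluid part of $E$ has the derivative
\[
2\Re\int\overline{H\psi}\,\partial_t\psi=-2\lambda\Re\int\overline{H\psi}\,B\psi=-2\lambda\norm{B\psi}_2^2-\int F\cdot u-\frac12\int\sigma\abs{u}^2 .
\]
Adding \eqref{chain} with $v=u$ and using \eqref{NSE'}, we get \eqref{energy}. In particular, if $\rho\ge m_f>0$, then
\begin{equation}\label{Lambda}
\abs{U}\le\norm{u}_2\le\Big(\frac{2E_0}{m_f}\Big)^{\frac12},\qquad\norm{\psi}_2+\norm{(\nabla-iU)\psi}_2\le C_{E_0}\Big(1+\frac{\norm{\psi_0}_2}{\sqrt{m_f}}\Big),
\end{equation}
where $C_{E_0}$ is non-decreasing in $E_0$.

\subsection{The wavefunction in the Wiener algebra}

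\begin{lem}\label{lem:wiener}
Suppose that $\norm{\psi}_2+\norm{(\nabla-iU)\psi}_2\le\Lambda$ on $[s,t]$. There is a constant $C_\Lambda$, independent of $s$, $t$, and $U$, such that
\begin{equation}\label{wiener}
\sup_{[s,t]}\norm{\psi}_A+\int_s^t\Big(\norm{(\nabla-iU)^2\psi}_A+\norm{B\psi}_A\Big)\le\cK:=C_\Lambda\norm{\psi(s)}_A\,e^{C_\Lambda I(s,t)} .
\end{equation}
Consequently,
\begin{equation}\label{wiener2}
\int_s^t\norm{(\nabla-iU)\psi}_A^2\le\cK^2,\qquad\int_s^t\norm{\sigma}_\infty\le2\lambda\cK^2,\qquad\int_s^t\norm{F}_2\le2\lambda\cK\sup_{[s,t]}\norm{D\psi}_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi=-i\nabla-U$, and put
\[
a=\norm{\psi}_A,\qquad g=\norm{\Pi^2\psi}_A=\sum_\xi\abs{\xi-U}^2\abs{\hat\psi(\xi)},\qquad b=\norm{w}_A,\qquad n=\norm{\psi}_2 .
\]
By the Cauchy-Schwarz inequality, $\norm{\Pi\psi}_A^2\le ag$. Since $\nabla\cdot w=0$,
\begin{equation}\label{Bsplit}
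B\psi=\tfrac12\Pi^2\psi-w\cdot\Pi\psi+\tfrac12\abs{w}^2\psi+\mu f(\psi).
\end{equation}
We write \eqref{NLS} as an ODE for each $\hat\psi(\xi)$. The term $\frac i2\Delta\psi$ only rotates the phase. Summing the resulting inequalities for $\abs{\hat\psi(\xi)}$, we find
\[
\frac{da}{dt}+\frac\lambda2g\le\lambda b\sqrt{ag}+\frac\lambda2b^2a+C\norm{f(\psi)}_A,
\]
and hence
\begin{equation}\label{aODE}
\frac{da}{dt}+\frac\lambda4g\le\frac{3\lambda}2b^2a+C\norm{f(\psi)}_A .
\end{equation}

We claim that, for every $\kappa>0$,
\begin{equation}\label{fbound}
\norm{f(\psi)}_A\le\kappa g+C_{\kappa,\Lambda}\big(n^{p+1}+\norm{D\psi}_2^2+b^2a\big).
\end{equation}
At a fixed time, let $k\in2\pi\Z^2$ be a lattice point nearest to $U$. Then $\abs{\xi-k}\le2\abs{\xi-U}$ for all $\xi\in2\pi\Z^2$. The function $\varphi=e^{-ik\cdot x}\psi$ and the number $d=\norm{\nabla\varphi}_2$ therefore satisfy
\[
d\le2\norm{\Pi\psi}_2\le2\Lambda,\qquad d\lesssim\norm{\Delta\varphi}_2\le4g .
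\]
Since $f(\varphi)=e^{-ik\cdot x}f(\psi)$, Lemma~\ref{lem:tools}(b) and Young's inequality yield
\[
\norm{f(\psi)}_A=\norm{f(\varphi)}_A\lesssim(n+d)^{p+\frac14}(n+g)^{\frac34}\lesssim\kappa g+C_{\kappa,\Lambda}\big(n^{p+1}+d^{p+1}\big).
\]
For $0\le d\le2\Lambda$ and any $\kappa'>0$, we have $d^{p+1}\le\kappa'd+C_{\kappa',\Lambda}d^2$. Moreover, $d\lesssim g$ and $d^2\le8\norm{D\psi}_2^2+8b^2n^2\le8\norm{D\psi}_2^2+8\Lambda b^2a$. Taking $\kappa'$ small in terms of $\kappa$ and $\Lambda$ proves \eqref{fbound}.

By \eqref{mass}, the integral of $n^{p+1}+\norm{D\psi}_2^2$ over $[s,t]$ is at most $C_\Lambda a(s)$. Thus \eqref{aODE} and \eqref{fbound} give
\[
a(\tau)+\frac\lambda8\int_s^\tau g\le C_\Lambda a(s)+C_\Lambda\int_s^\tau b^2a,\qquad s\le\tau\le t.
\]
Gr\"onwall's inequality bounds $\sup a+\int g$ as claimed. The bound on $B\psi$ follows from \eqref{Bsplit} and \eqref{fbound}, after enlarging $C_\Lambda$. The inequalities \eqref{wiener2} are immediate from \eqref{wiener}.
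\end{proof}

\subsection{Higher-order energy estimate}
Define
\begin{align*}
X&:=1+\norm{\psi}_{H^2}^2+\norm{u}_{H^1}^2,& Y&:=\norm{\psi}_{H^3}^2+\norm{u}_{H^2}^2+\norm{\partial_tu}_2^2,\\
h&:=1+\norm{u}_\infty^2+\norm{\nabla\psi}_\infty^2,& P&:=2+\norm{\psi}_\infty+\norm{u}_2+\norm{\rho}_\infty+\norm{1/\rho}_\infty .
\end{align*}
It is important that the next estimate is linear in $X$ and polynomial in $P$. Since $P\ge2$, constants can be absorbed into powers of $P$.

\begin{lem}\label{lem:higher}
There is $k\ge1$, depending only on the parameters of the model, such that
\begin{gather}
\norm{\cN}_{H^1}^2+\norm{F}_2^2+\norm{u\cdot\nabla u}_2^2\le P^khX,\label{NF}\\
\frac{dX}{dt}+P^{-k}Y\le P^khX,\label{XY}\\
X\le P^k\big(h+\norm{\nabla u}_2^2+\norm{B\psi}_2^2\big).\label{Xlow}
\end{gather}
\end{lem}

\begin{proof}
The Gagliardo-Nirenberg inequalities $\norm{u}_4^2\lesssim\norm{u}_2\norm{u}_{H^1}$ and $\norm{\nabla\psi}_4^2\lesssim\norm{\psi}_\infty\norm{\psi}_{H^2}$ give $\norm{u}_4^2+\norm{\nabla\psi}_4^2\lesssim PX^{1/2}$. Therefore,
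\begin{align*}
\norm{u\cdot\nabla\psi}_{H^1}+\norm{u\cdot\nabla u}_2&\lesssim\norm{u}_\infty\big(\norm{\psi}_{H^2}+\norm{\nabla u}_2\big)+\norm{\nabla u}_2\norm{\nabla\psi}_\infty\lesssim(hX)^{1/2},\\
\norm{\abs{u}^2\psi}_{H^1}&\lesssim\norm{u}_\infty\big(\norm{\psi}_\infty\norm{u}_{H^1}+\norm{u}_4\norm{\nabla\psi}_4\big)\lesssim P(hX)^{1/2},
\end{align*}
and $\norm{f(\psi)}_{H^1}\lesssim P^pX^{1/2}$. In the same way, $\norm{B\psi}_2\lesssim P^{p+2}X^{1/2}$ and $\norm{D\psi}_\infty\lesssim Ph^{1/2}$. This proves \eqref{NF}.

Testing \eqref{NLS'} with $(1-\Delta)^2\psi$, we obtain
\[
\frac d{dt}\norm{\psi}_{H^2}^2+c\norm{\psi}_{H^3}^2\lesssim\norm{\psi}_{H^2}^2+\norm{\cN}_{H^1}^2 .
\]
Let $G=F-\rho(u\cdot\nabla u+\alpha u)$. Testing \eqref{NSE'} with $\partial_tu$ and with $\Delta u$ gives, respectively,
\[
\nu\frac d{dt}\norm{\nabla u}_2^2+P^{-1}\norm{\partial_tu}_2^2\le P\norm{G}_2^2,\qquad\nu\norm{\Delta u}_2\le P\norm{\partial_tu}_2+\norm{G}_2 .
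\]
Together with $\frac d{dt}\norm{u}_2^2\le2\norm{u}_2\norm{\partial_tu}_2$ and \eqref{NF}, these inequalities imply \eqref{XY} for a larger $k$. Finally, \eqref{Xlow} follows from
\[
\tfrac12\norm{\Delta\psi}_2\le\norm{B\psi}_2+\norm{u}_2\norm{\nabla\psi}_\infty+\norm{u}_2\norm{u}_\infty\norm{\psi}_\infty+\mu\norm{\psi}_\infty^{p+1}.\qedhere
\]
\end{proof}

\subsection{Large-data bounds away from vacuum}

\begin{lem}\label{lem:noblowup}
Let $T<\infty$. If a weak solution on $[0,T)$ satisfies $\rho\ge m_f$ for some $m_f>0$, then $X$ and $\norm{\rho}_\infty$ are bounded on $[0,T)$.
\end{lem}

\begin{proof}
By \eqref{Lambda}, the norm $\norm{u}_2$ is bounded on $[0,T)$, and Lemma~\ref{lem:wiener} applies there with a fixed $\Lambda$. For $s<T$, let $\eta_s=\int_s^T\norm{\nabla u}_2^2$. By \eqref{energy}, $\eta_s\to0$ as $s\uparrow T$. Let $t\in(s,T)$ and write $I=I(s,t)$, which is finite. In this proof, $C$ may depend on the data, $m_f$, and $T$, but not on $s$ or $t$. The constant $C_s$ may also depend on $s$.

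We have
\begin{equation}\label{hbound}
h\lesssim1+\norm{w}_A^2+\norm{(\nabla-iU)\psi}_A^2+\abs{U}^2\big(1+\norm{\psi}_A^2\big).
\end{equation}
Hence Lemma~\ref{lem:wiener} and \eqref{density} give
\begin{equation}\label{Ph}
\sup_{[s,t]}P+\int_s^th\le C_se^{CI}.
\end{equation}
By \eqref{Xlow} and \eqref{energy}, also $\int_s^tX\le C_se^{CI}$. We now divide \eqref{XY} by $X\ge1$ and integrate, to get
\[
\int_s^t\frac YX\le\sup_{[s,t]}P^k\Big(\log X(s)+\sup_{[s,t]}P^k\int_s^th\Big)\le C_se^{CI}.
\]
Since $\norm{w}_2\le C$ and $\norm{\Delta w}_2\le Y^{1/2}\le X+Y/X$, it follows that
\[
\int_s^t\norm{w}_2\norm{\Delta w}_2\le C_se^{CI}.
\]
We apply \eqref{log} to $w$, with $\ell$ equal to $2$ plus the right-hand side of the last inequality, and integrate over $[s,t]$. The result is
\[
I\le C\eta_s\log\big(2+C_se^{CI}\big)+C\le C_s+C\eta_sI .
\]
Fix $s$ so close to $T$ that $C\eta_s\le\frac12$. Then $I(s,t)\le2C_s$ for all $t<T$. By \eqref{Ph}, $P$ is bounded and $h$ is integrable on $[s,T)$. Gr\"onwall's inequality, applied to \eqref{XY}, bounds $X$.
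\end{proof}

\subsection{The critical estimate for the velocity}
We now bound $I$ independently of the length of the time interval and of the higher norms of the data.

\begin{lem}\label{lem:velocity}
Suppose that $0<m_f\le\rho\le M_f$ on $[0,T]$, and let
\[
N:=\norm{\sqrt{\rho_0}u_0}_2+m_f^{-1/2}\norm{F}_{L^1_tL^2_x},\qquad\mathcal R:=\frac{M_f}{m_f}+\frac{\norm{\sigma}_{L^1_tL^\infty_x}}{m_f}+M_fN^2 .
\]
Then $I(0,T)\le\Gamma(\mathcal R)N^2$, where $\Gamma$ is a non-decreasing function that depends only on $\nu$.
\end{lem}

\begin{proof}
Below, $\Gamma$ stands for various quantities of the form $\Gamma(\mathcal R)$.

\emph{Step 1: a linear problem.} We translate all functions in space by $\int_0^tU$. This preserves all spatial norms, and it replaces the transporting field $u$ by $w$ in \eqref{CON}, \eqref{NSE'}, and \eqref{chain}. For $t>T$, we set $w=0$, $\sigma=0$, and $\rho(t)=\rho(T)$. Given $s\in[0,T]$, $v(s)\in H^1_{\rm d}$, and $G\in L^2_tL^2_x$ supported in $[s,T]$, consider
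\begin{equation}\label{linear}
\rho(\partial_tv+w\cdot\nabla v+\alpha v)+\nabla q-\nu\Delta v=G,\qquad\nabla\cdot v=0,\qquad t>s .
\end{equation}
For solutions with the regularity of $u$, the identity \eqref{chain} and Gr\"onwall's inequality give
\begin{equation}\label{lin0}
\sup_t\norm{\sqrt\rho v}_2^2+\int\norm{\nabla v}_2^2\,dt\le\Gamma\Big(\norm{\sqrt{\rho(s)}v(s)}_2^2+m_f^{-1}\norm{G}_{L^1_tL^2_x}^2\Big).
\end{equation}
In particular, such solutions are unique. On $[0,T]$, the field $u$ solves \eqref{linear} with $G=F$. So \eqref{lin0} and Ladyzhenskaya's inequality imply
\begin{equation}\label{L4}
M_f^3\int_0^\infty\norm{w}_4^4\lesssim M_f^3\sup_t\norm{w}_2^2\int_0^T\norm{\nabla u}_2^2\le\Gamma\,\frac{M_f}{m_f}(M_fN^2)^2\le\Gamma .
\end{equation}

\emph{Step 2: a weighted estimate.} Multiplying $v$ and $G$ by $e^{\alpha(t-s)}$ removes the drag from \eqref{linear}, so we take $\alpha=0$ in Steps 2 and 3. Let $Q=\norm{\sqrt\rho\,\partial_tv}_2^2+M_f^{-1}\norm{\Delta v}_2^2$. Testing \eqref{linear} with $\partial_tv$ and with $\Delta v$, we find
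\[
\nu\frac d{dt}\norm{\nabla v}_2^2+cQ\lesssim M_f\norm{w\cdot\nabla v}_2^2+m_f^{-1}\norm{G}_2^2 .
\]
Since $\norm{w\cdot\nabla v}_2^2\lesssim\norm{w}_4^2\norm{\nabla v}_2\norm{\Delta v}_2$, Young's inequality gives
\begin{equation}\label{lin1}
\nu\frac d{dt}\norm{\nabla v}_2^2+cQ\lesssim M_f^3\norm{w}_4^4\norm{\nabla v}_2^2+m_f^{-1}\norm{G}_2^2 .
\end{equation}
This inequality also holds for Fourier-Galerkin approximations. Together with \eqref{L4}, it shows that \eqref{linear} has a solution on $[s,\infty)$ with the required regularity, and that $\int_s^\infty Q<\infty$. Multiplying \eqref{lin1} by $t-s$ and using \eqref{lin0} and \eqref{L4}, we obtain
\begin{equation}\label{lin2}
\int_s^\infty(t-s)Q\,dt\le\Gamma\Big(\norm{\sqrt{\rho(s)}v(s)}_2^2+m_f^{-1}\norm{G}_{L^1_tL^2_x}^2+m_f^{-1}\int_s^\infty(t-s)\norm{G}_2^2\,dt\Big).
\end{equation}

\emph{Step 3: a Hardy-type inequality.} Let $z(t)$ be the mean-free part of $v(s+t)$, and let $y(t)=z(t)-z(4t)$ for $t>0$. We know that $z\in L^2(0,\infty;H^2)$. Since $\norm{z(4\,\cdot)}_{L^2_tA}=\frac12\norm{z}_{L^2_tA}$, we have $\norm{z}_{L^2_tA}\le2\norm{y}_{L^2_tA}$. From $\norm{y(t)}_2^2\le3t\int_t^{4t}\norm{\partial_tz}_2^2$ and Fubini's theorem,
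\[
\int_0^\infty\norm{y}_2^2\,\frac{dt}t\lesssim\int_0^\infty t\norm{\partial_tz}_2^2\,dt .
\]
Using $\norm{y}_A^2\lesssim\norm{y}_2\norm{\Delta y}_2$ and the Cauchy-Schwarz inequality, we conclude that
\begin{equation}\label{hardy}
\norm{z}_{L^2_tA}^2\lesssim\Big(\int_0^\infty t\norm{\partial_tz}_2^2\,dt\Big)^{\frac12}\Big(\int_0^\infty t\norm{\Delta z}_2^2\,dt\Big)^{\frac12}\le\Big(\frac{M_f}{m_f}\Big)^{\frac12}\int_s^\infty(t-s)Q\,dt .
\end{equation}

\emph{Step 4: superposition.} Divide $[0,T]$ into intervals $J_j=[t_j,t_j+\tau]$ of equal length $\tau$. By uniqueness for \eqref{linear}, we have $u=v^0+\sum_jv^j$ on $[0,T]$. Here, $v^0$ has the initial value $u_0$ and no force, while $v^j$ vanishes up to time $t_j$ and is driven by $F\mathbf 1_{J_j}$. Note that $F\in L^2_tL^2_x$ by \eqref{NF}. Applying \eqref{lin2} and \eqref{hardy} to each piece, with the exponential factor that removes the drag, we get
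\[
\norm{w}_{L^2(0,T;A)}\le\Gamma\norm{\sqrt{\rho_0}u_0}_2+\Gamma e^{\alpha\tau}m_f^{-1/2}\sum_j\Big(\tau\int_{J_j}\norm{F}_2^2\Big)^{\frac12}.
\]
The step function formed by the averages of $\norm{F}_2^2$ over the $J_j$ converges to $\norm{F}_2^2$ in $L^1(0,T)$ as $\tau\to0$. The sum is the integral of the square root of this step function, so it tends to $\norm{F}_{L^1_tL^2_x}$.
\end{proof}

\subsection{Ensuring positive density}

\begin{lem}\label{lem:positive}
Given $R\ge1$ and $\theta\in(0,1)$, there are $\varepsilon_0>0$ and $I_*<\infty$ such that, under \eqref{R} and \eqref{small}, every weak solution on an interval $[0,T]$ satisfies
\begin{equation}\label{boot}
\int_0^T\norm{\sigma}_\infty\le\theta m_i,\qquad I(0,T)\le I_* .
\end{equation}
\end{lem}

\begin{proof}
By continuity in $T$, it suffices to assume \eqref{boot} and to improve both bounds by a factor of $2$. We require $\varepsilon_0\le1$. The constants below depend on $R$ and $\theta$, but not on $\varepsilon_0$, $I_*$, $m_i$, or $T$.

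By \eqref{density}, we have $m_f\le\rho\le M_f$ with $m_f=(1-\theta)m_i$ and $M_f=M_i+\theta m_i$. By \eqref{Lambda} and \eqref{small}, $\norm{u}_2\le Cm_i^{-1/2}$, and we can take $\Lambda=C$. Thus \eqref{wiener} and \eqref{wiener2} hold on $[0,T]$ with
\[
\cK=C_1\norm{\psi_0}_Ae^{C_1I_*}.
\]
Once $I_*$ has been chosen, we shall take $\varepsilon_0$ so small that \eqref{small} implies $\cK^2\le m_i\min\{1,\theta/(4\lambda)\}$. This improves the first bound in \eqref{boot}. It also gives $\norm{D\psi}_2\le\norm{\nabla\psi}_2+\norm{u}_2\cK\le C$, and so $\norm{F}_{L^1_tL^2_x}\le C\cK$.

By \eqref{R}, $\norm{\sqrt{\rho_0}u_0}_2$ is at most $\min\{(2R)^{1/2},Rm_i^{-1/2}\}$. Hence the number $N$ of Lemma~\ref{lem:velocity} satisfies
\[
N^2\le C\min\Big\{1,\frac{1+\cK^2}{m_i}\Big\}.
\]
Since $M_f\le Cm_i$, that lemma yields
\begin{equation}\label{Ibound}
I(0,T)\le\Phi\big(\min\{m_i,1+\cK^2\}\big)\min\Big\{1,\frac{1+\cK^2}{m_i}\Big\},
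\end{equation}
for a non-decreasing function $\Phi$ that depends only on $R$, $\theta$, and the parameters of the model. Let $K_1=1+(C_1Re^{C_1})^2$ and $m_0=2K_1\Phi(K_1)$.

If $m_i\ge m_0$, we choose $I_*=1$. Then $1+\cK^2\le K_1$, and \eqref{Ibound} gives $I(0,T)\le\frac12$. If $m_i<m_0$, we choose $I_*=2\Phi(m_0)$, and \eqref{Ibound} gives $I(0,T)\le\frac12I_*$. The lemma holds with the larger of the two values of $I_*$ and the smaller of the two corresponding values of $\varepsilon_0$.
\end{proof}

\section{Existence and uniqueness (Proof of Theorems~\ref{thm:large} and~\ref{thm:global})}\label{sec:existence}

We first construct a local solution with some additional regularity.

\begin{lem}\label{lem:local}
For admissible data, there is a weak solution on an interval $[0,T_0]$, where $T_0>0$ depends only on $m_i$, $M_i$, an upper bound for $X(0)$, and the parameters of the model. It satisfies
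\begin{equation}\label{extra}
\sqrt t\,\partial_tu\in L^2(0,T_0;H^1),\qquad u\in L^1(0,T_0;W^{1,\infty}).
\end{equation}
\end{lem}

The proof occupies Sections~\ref{sec:galerkin}--\ref{sec:limit}, where the constants may depend on the same quantities as $T_0$.

\subsection{The semi-Galerkin scheme}\label{sec:galerkin}
We use the scheme of \cite[Section 4]{JJK24a}. Let $S_n$ be the projection onto the frequencies $\abs{\xi}\le n$, and let $\mathcal P$ be the Leray projector. We look for $\psi^n=S_n\psi^n$, $u^n=S_n\mathcal Pu^n$, and $\rho^n$ that solve
\begin{equation}\label{galerkin}
\begin{gathered}
\partial_t\psi=\tfrac12(\lambda+i)\Delta\psi-S_n\cN,\qquad\partial_t\rho+u\cdot\nabla\rho=\sigma,\\
S_n\mathcal P\big[\rho(\partial_tu+u\cdot\nabla u+\alpha u)-\nu\Delta u-F\big]=0 .
\end{gathered}
\end{equation}
The data are $S_n\psi_0$, $S_nu_0$, and mollifications $\rho_0^n\to\rho_0$ with values in $[m_i,M_i]$. We omit the superscript $n$ until Section~\ref{sec:limit}.

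Given a continuous curve $(\psi,u)$ in the finite-dimensional space, the source $\sigma$ is $C^1$ in $x$. The continuity equation is then solved along characteristics. Its solution is $C^1$, and depends in a locally Lipschitz way on the curve, with respect to uniform norms. While $\rho$ is positive, the other two equations are ODEs with locally Lipschitz right-hand sides. The contraction principle thus gives a solution of \eqref{galerkin}, which continues as long as $X$ is bounded and $\rho$ is bounded away from zero. Since $f$ and $\rho$ are $C^1$, the curve $(\psi,u)$ is $C^2$ in time.

The test functions used for \eqref{XY} lie in the Galerkin spaces, so Lemma~\ref{lem:higher} applies. Consider a time interval on which $\frac12m_i\le\rho\le M_i+\frac12m_i$. There, $P\lesssim X^{1/2}$, and $h\lesssim1+(XY)^{1/2}$ by Lemma~\ref{lem:tools}(a). Young's inequality turns \eqref{XY} into
\[
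\frac{dX}{dt}+cX^{-k}Y\le CX^{k'}
\]
for some $k'$. Hence $X\le C$ and $\int Y\le C$ for a time that does not depend on $n$. The quantity $\mathfrak r$ in \eqref{remainder} is then bounded in $L^2_t$. By Lemma~\ref{lem:tools}(c) and the inequality $\sum_\xi\abs{\xi}^{1/2}\abs{\hat\psi_0(\xi)}\lesssim\norm{\psi_0}_{H^2}$, we have
\[
\int_0^t\big(\norm{B\psi}_\infty+\norm{\sigma}_\infty\big)\le Ct^{1/4}
\]
for such times $t\le1$. We choose $T_0$ so that the right-hand side is at most $\frac14m_i$. By \eqref{density} and continuity, the approximate solutions exist on $[0,T_0]$, and
\begin{equation}\label{uniform}
\tfrac12m_i\le\rho\le M_i+\tfrac12m_i,\qquad\sup_{[0,T_0]}X+\int_0^{T_0}\big(Y+h+\norm{B\psi}_\infty\big)\le C .
\end{equation}

\subsection{Estimates on the time derivatives}
Time-weighted estimates of the following kind are standard for the inhomogeneous NSE \cite{PZZ13,DM19}. We write $\psi_t$ and $u_t$ for the time derivatives, and set $Z=\norm{\psi_t}_{H^1}^2+\norm{\sqrt\rho u_t}_2^2$. By \eqref{galerkin}, \eqref{NF}, and \eqref{uniform}, we have $Z\lesssim Y+h$ and $Y\lesssim Z+h$. Since $h\lesssim1+Y^{1/2}$, this gives
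\begin{equation}\label{YZ}
\int_0^{T_0}Z\le C,\qquad Y+h\lesssim1+Z .
\end{equation}
Because $\psi$ is bounded and $u$ is bounded in $H^1$, differentiating the nonlinear terms yields
\[
\norm{\partial_t\cN}_2\lesssim(hZ)^{\frac12},\qquad\norm{\partial_t(B\psi)}_2\lesssim\norm{\psi_t}_{H^2}+(hZ)^{\frac12},\qquad\norm{\partial_t(D\psi)}_2\lesssim Z^{\frac12}.
\]
We differentiate the first equation of \eqref{galerkin} in time and test with $(1-\Delta)\psi_t$, to get
\begin{equation}\label{psit}
\frac d{dt}\norm{\psi_t}_{H^1}^2+c\norm{\psi_t}_{H^2}^2\lesssim hZ .
\end{equation}
Next, let $y=u\cdot\nabla u+\alpha u$. We differentiate the momentum equation, test with $u_t$, and substitute $\partial_t\rho=\sigma-\nabla\cdot(\rho u)$. This gives
\begin{align*}
&\frac12\frac d{dt}\norm{\sqrt\rho u_t}_2^2+\nu\norm{\nabla u_t}_2^2+\alpha\norm{\sqrt\rho u_t}_2^2\\
&\quad=\int\partial_tF\cdot u_t-\int\rho(u_t\cdot\nabla u+u\cdot\nabla u_t)\cdot u_t-\int(\sigma+\rho u\cdot\nabla)\Big(\frac12\abs{u_t}^2+y\cdot u_t\Big)\\
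&\quad=:I_1+I_2+I_3 .
\end{align*}
Since $\norm{D\psi}_\infty\lesssim h^{1/2}$, the first term satisfies
\[
\abs{I_1}\lesssim\Big(\norm{B\psi}_\infty Z^{\frac12}+h^{\frac12}\norm{\psi_t}_{H^2}+hZ^{\frac12}\Big)Z^{\frac12}\lesssim\kappa\norm{\psi_t}_{H^2}^2+C_\kappa\big(h+\norm{B\psi}_\infty\big)Z .
\]
By Ladyzhenskaya's inequality,
\[
\abs{I_2}\lesssim\norm{u_t}_4^2+h^{\frac12}Z^{\frac12}\norm{\nabla u_t}_2\lesssim\kappa\norm{\nabla u_t}_2^2+C_\kappa hZ .
\]
For the last term, we note that $\norm{y}_2\lesssim h^{1/2}$ and $\norm{\nabla y}_2\lesssim h^{1/2}(1+Y)^{1/2}$. Using \eqref{YZ}, we find
\begin{align*}
\abs{I_3}&\lesssim\norm{\sigma}_\infty\big(Z+(hZ)^{\frac12}\big)+h^{\frac12}\Big(\big(Z^{\frac12}+\norm{y}_2\big)\norm{\nabla u_t}_2+\norm{\nabla y}_2Z^{\frac12}\Big)\\
&\lesssim\kappa\norm{\nabla u_t}_2^2+C_\kappa\big(h+\norm{B\psi}_\infty\big)(1+Z).
\end{align*}
Adding \eqref{psit} and taking $\kappa$ small, we arrive at
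\[
\frac{dZ}{dt}+c\norm{\nabla u_t}_2^2\le C\big(h+\norm{B\psi}_\infty\big)(1+Z).
\]
We multiply by $t$ and apply Gr\"onwall's inequality. By \eqref{uniform} and \eqref{YZ},
\begin{equation}\label{weighted}
\int_0^{T_0}t\norm{u_t}_{H^1}^2\,dt\le C .
\end{equation}

\subsection{Compactness arguments}\label{sec:limit}
By \eqref{uniform}, \eqref{YZ}, and the Aubin-Lions lemma, there is a subsequence along which
\[
\psi^n\to\psi\ \text{ in }C_tH^{3/2}_x\cap L^2_tH^2_x,\qquad u^n\to u\ \text{ in }C_tL^r_x\ \text{ for all }r<\infty,
\]
and $\rho^n\rightharpoonup\rho$ weakly-$*$ in $L^\infty_{t,x}$. The coupling terms $B\psi$ and $D\psi$ then converge strongly in $L^2_{t,x}$, and $\sigma$ and $F$ converge strongly in $L^1_{t,x}$. We use the continuity equation to put the momentum equation of \eqref{galerkin} in conservative form. In that form, $\rho^n$ is only multiplied by strongly convergent factors, and we can pass to the limit in all the equations. The limit inherits the bounds on $\rho$, $X$, and $Y$, so it is a weak solution. It also inherits \eqref{weighted}.

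Finally, the $L^4$ estimate for the stationary Stokes system on $\T^2$ gives
\[
\norm{\nabla^2u}_4\lesssim\norm{u_t}_4+\norm{u\cdot\nabla u+\alpha u}_4+\norm{F}_4\lesssim t^{-\frac14}\norm{u_t}_2^{\frac12}\big(\sqrt t\norm{u_t}_{H^1}\big)^{\frac12}+\norm{u}_{H^2}+\norm{B\psi}_\infty .
\]
The right-hand side is integrable on $(0,T_0)$. Since $W^{2,4}\subset W^{1,\infty}$, this proves \eqref{extra} and Lemma~\ref{lem:local}.\qed

\subsection{Uniqueness}
The density cannot be differentiated, so we measure the difference of two densities in a negative norm. Arguments of this type are used for the inhomogeneous NSE in \cite{DW22,CSV24,HSWZ24}.

\begin{lem}\label{lem:unique}
Two weak solutions on $[0,T]$ with the same data coincide.
\end{lem}

\begin{proof}
Weak solutions are continuous in time, and Lemma~\ref{lem:local} can be applied at any time. It is therefore enough to show that an arbitrary solution $(\psi_1,u_1,\rho_1)$ agrees on a short interval $[0,\tau]$ with the solution $(\psi_2,u_2,\rho_2)$ given by that lemma. We write $\delta$ for the first quantity minus the second, and let
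\[
d=\norm{\delta u}_2+\norm{\delta\psi}_{H^1},\qquad W^2=\sup_{[0,\tau]}d^2+\int_0^\tau\big(\norm{\delta u}_{H^1}^2+\norm{\delta\psi}_{H^2}^2\big).
\]
The constants may depend on both solutions, and $o(1)$ refers to $\tau\to0$. Let $h=h_1+h_2$, which is integrable in time. The bounds of Definition~\ref{def:sol} give
\[
\norm{\delta\cN}_2\lesssim h^{\frac12}d,\qquad\norm{\delta(D\psi)}_2\lesssim d,\qquad\norm{\delta(B\psi)}_2+\norm{\delta\sigma}_2\lesssim\norm{\delta\psi}_{H^2}+h^{\frac12}d,
\]
and $\norm{\delta F}_2\lesssim\norm{B_1\psi_1}_\infty d+h^{1/2}\norm{\delta(B\psi)}_2$. In particular,
\begin{equation}\label{diffs}
\norm{\delta\sigma}_{L^2_tL^2_x}\lesssim W,\qquad\norm{\delta F}_{L^1_tL^2_x}\le o(1)W .
\end{equation}
The $H^1$ estimate for \eqref{NLS'} yields
\begin{equation}\label{dpsi}
\sup_{[0,\tau]}\norm{\delta\psi}_{H^1}^2+\int_0^\tau\norm{\delta\psi}_{H^2}^2\lesssim\int_0^\tau hd^2\le o(1)W^2 .
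\end{equation}

The difference of the densities solves
\[
\partial_t\delta\rho+u_2\cdot\nabla\delta\rho=\delta\sigma-\nabla\cdot(\rho_1\delta u).
\]
Fix $t\le\tau$ and a smooth function $\varphi$. Let $\varphi_s$ solve $\partial_s\varphi_s+u_2\cdot\nabla\varphi_s=0$, with the value $\varphi$ at $s=t$. By \eqref{extra}, the flow of $u_2$ is Lipschitz, and it preserves area. So $\norm{\varphi_s}_{W^{1,4/3}}\lesssim\norm{\varphi}_{W^{1,4/3}}$. Using $W^{1,4/3}\subset L^2$ and \eqref{diffs}, we obtain
\begin{equation}\label{drho}
\Big|\int\delta\rho(t)\varphi\Big|=\Big|\int_0^t\!\!\int\big(\delta\sigma\,\varphi_s+\rho_1\delta u\cdot\nabla\varphi_s\big)\,dx\,ds\Big|\lesssim\sqrt t\,W\norm{\varphi}_{W^{1,4/3}} .
\end{equation}
By density, this holds for all $\varphi\in W^{1,4/3}$.

With $y_2=\partial_tu_2+u_2\cdot\nabla u_2+\alpha u_2$, the difference of the velocities solves
\[
\rho_1(\partial_t\delta u+u_1\cdot\nabla\delta u+\alpha\delta u)+\nabla\delta q-\nu\Delta\delta u=\delta F-\rho_1\delta u\cdot\nabla u_2-\delta\rho\,y_2 .
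\]
We have $\norm{u_2\cdot\nabla u_2}_{W^{1,3/2}}\lesssim\norm{u_2}_{H^1}\norm{u_2}_{H^2}$, so \eqref{extra} implies $\sqrt t\,y_2\in L^2_tW^{1,3/2}_x$. Also, $\norm{y_2\cdot\delta u}_{W^{1,4/3}}\lesssim\norm{y_2}_{W^{1,3/2}}\norm{\delta u}_{H^1}$. We test with $\delta u$, and use \eqref{chain}, \eqref{diffs}, and \eqref{drho}, to get
\begin{align*}
\sup_{[0,\tau]}\norm{\delta u}_2^2+\int_0^\tau\norm{\delta u}_{H^1}^2&\lesssim W^2\int_0^\tau\big(1+\norm{\sigma_1}_\infty+\norm{\nabla u_2}_\infty\big)+W\norm{\delta F}_{L^1_tL^2_x}\\
&\quad+W^2\norm{\sqrt t\,y_2}_{L^2_tW^{1,3/2}_x}\le o(1)W^2 .
\end{align*}
Together with \eqref{dpsi}, this forces $W=0$ for small $\tau$. Then $\delta\rho=0$ by \eqref{drho}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Lemmas~\ref{lem:local} and~\ref{lem:unique} give a unique maximal solution on an interval $[0,T_*)$. Its continuity in time and the energy equality were established in Sections~\ref{sec:strategy} and~\ref{sec:apriori}. Any compact subinterval is covered by finitely many intervals on which Lemma~\ref{lem:local} applies, so $u\in L^1_{\rm loc}([0,T_*);W^{1,\infty})$.

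Suppose that $T_*<\infty$ and that $\rho$ is bounded below by a positive constant on $[0,T_*)$. By Lemma~\ref{lem:noblowup}, the existence time of Lemma~\ref{lem:local} is bounded below uniformly over all starting times in $[0,T_*)$. The solution therefore extends past $T_*$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Lemma~\ref{lem:positive} and \eqref{density}, the stated bounds on $\rho$ hold on $[0,T_*)$. Hence $T_*=\infty$ by Theorem~\ref{thm:large}, and \eqref{boot} holds for all $T$. Lemma~\ref{lem:wiener} now shows that $P$ is bounded on $[0,\infty)$. By \eqref{hbound}, \eqref{Xlow}, and \eqref{energy}, the integral $\int_t^{t+1}(h+X)$ is bounded uniformly in $t$. Applying Gr\"onwall's inequality to \eqref{XY}, from a time in $[t,t+1]$ at which $X$ does not exceed its average, we bound $X(t+1)$ uniformly in $t$.
\end{proof}

\section{Formation of vacuum (Proof of Theorem~\ref{thm:vacuum})}\label{sec:vacuum}

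In both examples, the initial density is constant, and symmetry forces $u(t,0)=0$. The flow of $u$ is Lipschitz and $\sigma\in L^1_tC_x$. So $\rho$ is continuous, and
\begin{equation}\label{origin}
\rho(t,0)=\rho_0+\int_0^t\sigma(s,0)\,ds .
\end{equation}
We compare this integral with its linear counterpart, which is governed by the signed area swept out by the wavefunction in the complex plane. Let $\beta=\lambda^2/(1+\lambda^2)$.

\begin{lem}\label{lem:area}
Let $\psi$ solve \eqref{NLS'} on $[0,T]$. Set $\varphi(t)=e^{\frac12(\lambda+i)t\Delta}\psi_0$, $z(t)=\varphi(t,0)$, and $\mathfrak e=\int_0^T\mathfrak r\,dt$, with $\mathfrak r$ as in \eqref{remainder}. Then, with constants depending only on $\lambda$, we have $\norm{\Delta(\psi-\varphi)}_{L^1_tA}\lesssim\mathfrak e$ and
\[
\Big|\int_0^T\sigma(t,0)\,dt-\mathcal S_T(z)\Big|\lesssim\mathfrak e\big(\norm{\psi_0}_A+\mathfrak e\big),
\]
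where
\[
\mathcal S_T(z):=-\beta\big(\abs{z(T)}^2-\abs{z(0)}^2\big)-\frac{2\beta}\lambda\int_0^T\Im(\bar zz')\,dt .
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:tools}(c) and \eqref{remainder} give
\[
\norm{\psi-\varphi}_{L^\infty_tA}+\norm{\Delta(\psi-\varphi)}_{L^1_tA}+\norm{B\psi+\tfrac12\Delta\varphi}_{L^1_tA}\lesssim\mathfrak e,
\]
as well as $\norm{\varphi}_{L^\infty_tA}+\norm{\Delta\varphi}_{L^1_tA}\lesssim\norm{\psi_0}_A$. Thus $\sigma$ differs from $-\lambda\Re(\bar\varphi\Delta\varphi)$ by $O(\mathfrak e(\norm{\psi_0}_A+\mathfrak e))$ in $L^1_tA$. At $x=0$, we have
\[
-\lambda\Re(\bar\varphi\Delta\varphi)=-2\lambda\Re\frac{\bar zz'}{\lambda+i}=-\beta\frac d{dt}\abs{z}^2-\frac{2\beta}\lambda\Im(\bar zz').\qedhere
\]
\end{proof}

\subsection{Vacuum in finite time}
We prove part (i). Let $c_0=\sqrt{2m}/\beta$, let $n\ge1$ be an integer, and take
\[
\psi_0(x)=c_0\big(1-\beta\cos(2\pi nx_1)\big).
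\]
Then $\norm{\psi_0}_A^2\le4c_0^2=8(1+\lambda^{-2})^2m$. The equations are invariant under translations and under the reflections of $x_1$ and $x_2$. By uniqueness, the solution is independent of $x_2$ and $\frac1n$-periodic in $x_1$, and it has both reflection symmetries. The reflection of $x_2$ forces the second component of $u$ to vanish. The first component is constant in space by \eqref{DIV}, and it is odd in $x_1$. Hence $u\equiv0$.

The function $\Psi(s,y)=c_0^{-1}\psi(s/n^2,y/n)$ solves \eqref{NLS'} on $\T^2$, with $u=0$ and with $\mu$ replaced by $\epsilon=\mu c_0^p/n^2$. Its initial value is $1-\beta\cos(2\pi y_1)$. Denoting its source term by $\sigma_\Psi$, we can write \eqref{origin} as
\[
\rho(s/n^2,0)=m+c_0^2\int_0^s\sigma_\Psi(s',0)\,ds' .
\]
The linear evolution of $\Psi(0)$ at the origin is $z(s)=1-\beta e^{-2\pi^2(\lambda+i)s}$, for which $\int_0^\infty\Im(\bar zz')\,ds=-\beta^2/(2\lambda)$. Therefore,
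\[
\lim_{s\to\infty}\mathcal S_s(z)=-\beta(2\beta-\beta^2)+\frac{\beta^3}{\lambda^2}=-\beta^2 .
\]
Fix $s_0=s_0(\lambda)$ such that $\mathcal S_{s_0}(z)\le-\frac34\beta^2$, and suppose that $T_*>s_0/n^2$. For $\epsilon\le1$, the mass and energy estimates give $\norm{\Psi}_{H^1}\le C$. By Lemmas~\ref{lem:tools}(b) and~\ref{lem:area},
\[
\mathfrak e=\epsilon\int_0^{s_0}\norm{f(\Psi)}_A\lesssim\epsilon\int_0^{s_0}\big(1+\norm{\Delta\Psi}_A\big)\lesssim\epsilon(1+\mathfrak e).
\]
So there is $\epsilon_1=\epsilon_1(\lambda,p)>0$ such that, for $\epsilon\le\epsilon_1$, we have $\mathfrak e\lesssim\epsilon$ and $\int_0^{s_0}\sigma_\Psi(s,0)\,ds\le-\frac23\beta^2$. But then $\rho(s_0/n^2,0)\le m-\frac43m<0$, which is impossible. Thus $T_*\le s_0/n^2$ whenever $\mu c_0^p\le\epsilon_1n^2$. This holds for large $n$, and for $n=1$ if $m$ is small.\qed

\subsection{Data of small energy and small amplitude}
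We prove part (ii), by making $z$ wind many times around a small circle. Choose a non-zero $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$, and let $\gamma(s)=\frac\delta4\chi(s)e^{-iJs}$. Since $\Im(\bar\gamma\gamma')=-J\abs{\gamma}^2$, we can fix $J>0$ so that
\begin{equation}\label{winding}
\frac{2\beta}\lambda\int_1^2\Im(\bar\gamma\gamma')\,ds=-2 .
\end{equation}
For $\Re\zeta>0$, let $G_\zeta(x)=\sum_{j\in\Z^2}e^{-\abs{x-j}^2/\zeta}$, so that $\hat G_\zeta(\xi)=\pi\zeta e^{-\zeta\abs{\xi}^2/4}$. For a large parameter $L$, define
\[
\psi_0=\int_1^2\gamma'(s)\,G_{\tau(s)}\,ds,\qquad\tau(s)=e^{-Ls},\qquad T_L=e^{-L/2}.
\]
Below, the constants may depend on $\gamma$ and $m_f$, but not on $L$.

\emph{The size of the data.} For large $L$, we have $\norm{G_{\tau(s)}}_A=G_{\tau(s)}(0)\le2$, so $\norm{\psi_0}_A\le C$. For each $x$, the function $s\mapsto G_{\tau(s)}(x)$ is decreasing, with values in $[0,2]$. An integration by parts gives $\norm{\psi_0}_\infty\le2\norm{\gamma}_\infty\le\delta/2$. Changing variables from $s$ to $\tau$, we also find
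\[
\abs{\hat\psi_0(\xi)}\le\frac CL\int_{e^{-2L}}^{e^{-L}}e^{-\tau\abs{\xi}^2/4}\,d\tau\le\frac{C\exp(-e^{-2L}\abs{\xi}^2/4)}{L(1+\abs{\xi}^2)} .
\]
Summing over $\xi$ shows that $\norm{\psi_0}_{H^1}^2\le C/L$, and hence $E_0\le C/L$. So $\norm{\psi_0}_{H^1}+\norm{\psi_0}_\infty\le\delta$ and $T_L<\delta$ for large $L$.

\emph{The linear evolution.} With $\omega=2(\lambda+i)$, we have
\[
z(t)=\int_1^2\gamma'(s)\,\frac{\tau(s)}{\tau(s)+\omega t}\,G_{\tau(s)+\omega t}(0)\,ds .
\]
For $t\le T_L$, the numbers $\zeta=\tau(s)+\omega t$ lie in a fixed sector of the right half-plane, and tend to $0$ uniformly as $L\to\infty$. So $\zeta^{-1}(G_\zeta(0)-1)$ and its derivative tend to $0$ uniformly. Up to an error that vanishes in $C^1([0,T_L])$, we may therefore replace $G_\zeta(0)$ by $1$. Put $t=e^{-Lr}$ and $K(y)=(1+\omega e^y)^{-1}$. The remaining expression is
\[
\int\gamma'(s)K\big(L(s-r)\big)\,ds=-\int\gamma(s)\,LK'\big(L(s-r)\big)\,ds .
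\]
The kernel $-K'$ is integrable, with integral $1$. Thus this function of $r$ converges to $\gamma$ uniformly and in $W^{1,1}(\R)$. As $t$ increases from $0$ to $T_L$, the variable $r$ decreases from $\infty$ to $\frac12$, so the curve $\gamma$ is traversed backwards. By \eqref{winding},
\begin{equation}\label{Slimit}
\lim_{L\to\infty}\mathcal S_{T_L}(z)=-2 .
\end{equation}

\emph{The nonlinear evolution.} Suppose that $\rho\ge m_f$ for all $t<\min\{T_*,\delta\}$. By Theorem~\ref{thm:large}, $T_*>T_L$. Since $\psi_0$ is even, uniqueness implies that $u$ is odd. Thus $U=0$ and $u(t,0)=0$, and \eqref{origin} applies. By \eqref{energy}, $\norm{u}_2+\norm{\psi}_{H^1}\le CL^{-1/2}$.

As long as $t\le T_L$ and $I(0,t)\le1$, Lemma~\ref{lem:wiener} gives $\cK\le C$, $\rho\le C$, and $\norm{F}_{L^1_tL^2_x}\le CL^{-1/2}$. Lemma~\ref{lem:velocity} then gives $I(0,t)\le C/L$. For large $L$, it follows by continuity that $I(0,T_L)\le C/L$. From \eqref{wiener}, \eqref{wiener2}, and Lemma~\ref{lem:tools}(b), we now get
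\[
\mathfrak e\lesssim I(0,T_L)^{\frac12}\cK+I(0,T_L)\cK+\sup_{[0,T_L]}\norm{\psi}_{H^1}^p\int_0^{T_L}\norm{\psi}_{H^2}\lesssim L^{-\frac12}+L^{-\frac p2}.
\]
By \eqref{origin}, Lemma~\ref{lem:area}, and \eqref{Slimit}, we have $\rho(T_L,0)<0$ once $L$ is large enough. This contradicts $\rho\ge m_f$, and completes the proof of Theorem~\ref{thm:vacuum}.\qed

\end{document}
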